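\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathcal L}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\mx}{\mathfrak m}
\newcommand{\Fi}{\mathsf F}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cvd}{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\title{\bf Gromov, Cauchy and causal boundaries\\ through maximal Busemann minorants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flores, Herrera and S\'anchez compared the Cauchy, Gromov and Busemann completions of an arbitrary Finsler manifold, and used them to compute the causal boundary of any standard stationary spacetime. We give a short, self-contained proof of their two main theorems.

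The proof assigns to each Lipschitz function $\phi$ the set $\mx(\phi)$ of maximal Busemann functions below it. A set of Busemann functions is chronologically closed exactly when it contains $\mx(\phi)$ for every $\phi$ in its pointwise closure. The comparison of the completions then follows from two lemmas about $\mx$, one global and one local.

Two secondary clauses of the original Finslerian theorem are false as stated. We give counterexamples and correct versions, and prove all the other assertions under the original hypotheses.
\end{abstract}

\tableofcontents

\section{Introduction}

Ideal points can be added to a manifold in several ways. Cauchy sequences detect the missing points at finite distance. Gromov's construction \cite{Gr} takes all the limits of distance functions, and yields a compact space. For a spacetime, Geroch, Kronheimer and Penrose \cite{GKP} used the pasts and futures of timelike curves, and their idea led to the c-boundary of \cite{FHS0}, whose chronological topology goes back to Harris \cite{H2}. These constructions meet in spacetimes with a time symmetry. In the static case, Harris \cite{H} identified the indecomposable past sets with Busemann functions, and Flores and Harris \cite{FH} studied the resulting topology. In the stationary case, the chronology is governed by a non-reversible Finsler metric \cite{CJS}.

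The general theory is due to Flores, Herrera and S\'anchez \cite{FHS}, who summarized it in their Theorems 1.1 and 1.2. (Numbering and wording refer to the arXiv version.) We know of no other proof of these theorems in full. Our purpose is to derive both from a few elementary lemmas. Apart from general topology, we take from the literature only the basic properties of a Finsler distance and the fact that the indecomposable past sets are the pasts of timelike curves. The definitions are recalled in Section \ref{s2} and at the start of each later section.

\smallskip

{\em Section \ref{s3}}. A point $z$ of the forward Cauchy completion $M_C^+$ is determined by its distance function $d_z$ on $M$, and the extended distance is $d_Q(z,w)=\sup(d_w-d_z)$. This formula takes the place of the manipulation of double limits. It is the Yoneda lemma for non-symmetric distances \cite{La,BBR}.

\smallskip

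{\em Section \ref{s4}}. Let $\mx(\phi)$ be the set of maximal Busemann functions below a Lipschitz function $\phi$. The chronological topology is expressed through $\mx$ and pointwise closure (Lemma \ref{lclosed}). Two facts about $\mx$ are then enough.

(a) Every $\phi$ is the supremum of $\mx(\phi)$ (Lemma \ref{lmax}). Thus a point of the Gromov completion which is not a Busemann point splits into at least two of them. Compactness and the Hausdorff criterion follow at once. The separating topologies, first order limit operators and countable bases of \cite[Section 5.3]{FHS} are not needed.

(b) No splitting occurs at a point with a compact metric neighborhood (Lemma \ref{lloc}). This gives all the embedding and openness statements. Together with (a), it also replaces the Arzel\`a theorem for oriented-equicontinuous curves of \cite[Section 5.1]{FHS}.

Both facts have precedents. Fact (a) is a form of the max-plus Martin representation of Akian, Gaubert and Walsh \cite{AGW}. Walsh \cite{Wa} obtained a representation by maximal elements through a longer induction over a countable set, and \cite[Lemma 5.27]{FHS} produces maximal minorants by Zorn's lemma; see also \cite[Theorem 5.11]{FH}. Our proof adapts the usual construction of a chain generating an indecomposable past set \cite{GKP}. Fact (b) is essentially \cite[Proposition 5.24]{FHS}, and we keep its idea of catching almost minimizing curves in a compact set. The role of the Hausdorff property was found in \cite[Theorem 5.15]{FH} for static spacetimes, and related comparisons of topologies appear in \cite[Proposition 8.1]{CFH} and \cite{Mu}. What we add is the reduction of the whole theory to (a) and (b), and their short proofs.

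We use two conditions on $d_Q$:
\begin{itemize}
\item[(a4$'$)] $d_Q(z_n,z)\to0$ implies $d_Q(z,z_n)\to0$; that is, the backward topology of $M_C^+$ is finer than the forward one.
\item[(H)] $d_Q$ is a generalized distance and $M_C^+$ is locally compact.
\end{itemize}
By Lemma \ref{lsym}, it makes no difference to write the symmetrized completion $M_C^s$ instead of $M_C^+$ in (H).

\begin{theorem}\label{t1}
Let $(M,\Fi)$ be a connected Finsler manifold.
\begin{enumerate}
\item The Gromov completion $M_G^+$ is compact and metrizable.

\item The Busemann completion $M_B^+\subset M_G^+$, with the chronological topology, is $T_1$ and sequentially compact, but not always Hausdorff. Its topology is coarser than the one induced by $M_G^+$. The following are equivalent:
\begin{itemize}
\item[(a)] no sequence in $M_B^+$ has two chronological limits in $\partial_B^+M$;
\item[(a$'$)] no sequence in $M$ has two chronological limits in $\partial_B^+M$;
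\item[(b)] $M_B^+$ is Hausdorff;
\item[(c)] the inclusion $M_B^+\to M_G^+$ is continuous, and so an embedding;
\item[(d)] $M_B^+=M_G^+$ as topological spaces;
\item[(e)] $M_B^+=M_G^+$ as sets, i.e.\ $\partial_B^+M=\partial_G^+M$.
\end{itemize}

\item On the Cauchy completion $M_C^+$, $d_Q$ is a quasi-distance and defines a $T_0$ topology. The natural map $j^+:M_C^+\to M_G^+$ is injective. Its image lies in $M_B^+$ and in the Cauchy-Gromov completion $M_{CG}^+$.
\begin{itemize}
\item[(A)] Condition (a4$'$) holds if and only if $z\mapsto d_z$ is continuous for uniform convergence on $M$. In that case $j^+$ is continuous, both into $M_G^+$ and into $M_B^+$. This applies whenever $d_Q$ is a generalized distance, in particular to Riemannian manifolds.
\item[(B)] Bounded subsets of $M$ have compact closure in $M_{CG}^+$. Under (H), $j^+$ is a homeomorphism onto $M_{CG}^+$. Then there is no residual boundary, and $M_{CG}^+$ is locally compact.
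\end{itemize}

\item $M$ is an open dense subspace of $M_G^+$, $M_B^+$ and $M_C^+$. The boundaries $\partial_G^+M$ and $\partial_B^+M$ are sequentially compact.
\end{enumerate}
\end{theorem}

\begin{remark}{\em
This differs from \cite[Theorem 1.1]{FHS} in two places. That theorem also asserts that the continuity of $j^+:M_C^+\to M_G^+$ implies (a4$'$), and that $M_{CG}^+$ is always locally compact. Both assertions are false, by Examples \ref{eline} and \ref{ecomb}(1). Items (A) and (B) contain correct versions.}
\end{remark}

{\em Section \ref{s5}}. Common futures and pasts are given by an explicit transform of Lipschitz functions, known in metric geometry as Isbell conjugation \cite{Wi}. The pairing of the two partial boundaries and the causal character of the lines are read off from a single inequality. The topology comes from the lemmas above. The result is \cite[Theorem 1.2]{FHS}:

\begin{theorem}\label{t2}
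Let $V=\R\times M$ be a standard conformally stationary spacetime, and let $d$ be the distance of its Fermat metric $\Fi^+$.
\begin{enumerate}
\item {\em Point set.} (1A) $\hat\partial V$ and $\check\partial V$ are cones with bases $\partial_B^+M$, $\partial_B^-M$ and apexes $i^+$, $i^-$.

(1B) If $(P,F)\in\partial V$ and $P\ne\emptyset$, then $P=P(b_c)$ for some $c\in C^+(M)$, and:
\begin{itemize}
\item[(a)] If $b_c\equiv\infty$, then $P=V$ and $F=\emptyset$.
\item[(b)] If $b_c$ is a properly Busemann function, then $F=\emptyset$.
\item[(c)] Otherwise $b_c=d_p^+$ with $p=(\Omega^+,x^+)\in\R\times\partial_C^+M$, and $F\subset\up P=F(d_p^-)$. Either $F=\emptyset$, or $F=F(d_{p'}^-)$ for some, not always unique, $p'=(\Omega^-,x^-)\in\R\times\partial_C^-M$ with $\Omega^--\Omega^+=d(x^+,x^-)$. If $x^+\in\partial_C^sM$, the only partner of $P$ is $F(d_p^-)$.
\end{itemize}
The dual statement holds for $F\neq\emptyset$, and $\partial V$ is the disjoint union of its lines. If the forward or the backward Cauchy boundary is evenly pairing, $\partial V$ is simple as a point set. Whenever $\partial V$ is simple as a point set, it is the quotient set $(\hat\partial V\sqcup\check\partial V)/{\sim_S}$.

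\item {\em Causality.} The line through $(P,F)\in\partial V$ is timelike if $(P,F)=(P(d_p^+),F(d_p^-))$ with $p\in\R\times\partial_C^sM$. It is horismotic if $P$ or $F$ is empty, and locally horismotic in all other cases.

\item {\em Topology.} (3A) If $M_B^+$ is Hausdorff, $\hat V$ and $\hat\partial V$ are topological cones with bases $M_B^+$ and $\partial_B^+M$ and apex $i^+$. The dual statement holds for $M_B^-$.

(3B) Under (H), $\overline V$ is simple, and $\overline V$ and $\partial V$ are the topological quotients $(\hat V\sqcup\check V)/{\sim_S}$ and $(\hat\partial V\sqcup\check\partial V)/{\sim_S}$.

So, if (H) holds and $M_B^\pm$ are Hausdorff, $\partial V$ consists of two topological cones glued by the S-relation.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{s2}

\subsection{Finsler manifolds and Lipschitz functions}\label{s21}

A {\em quasi-distance} takes values in $[0,\infty]$, satisfies the triangle inequality, and has $d(x,y)=d(y,x)=0$ exactly when $x=y$. It is a {\em generalized distance} if it is finite and $d(x_n,x)\to0\Leftrightarrow d(x,x_n)\to0$.

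On a connected Finsler manifold $(M,\Fi)$, let $d(x,y)$ be the infimum of the lengths of the curves from $x$ to $y$. This is a continuous generalized distance, and both its forward and its backward balls generate the manifold topology \cite[Section 6.2]{BCS}. Backward objects, marked with $-$, are the forward objects of the metric $v\mapsto\Fi(-v)$, with the sign of functions changed. So every statement has a {\em dual}.

On $V=\R\times M$ define the transitive relation
\begin{equation}\label{ell}
(s,x)\ll(t,y)\iff d(x,y)<t-s .
\end{equation}
By the definition of $d$, this holds if and only if $s<t$ and some piecewise smooth $c:[s,t]\to M$ with $\Fi(\dot c)<1$ goes from $x$ to $y$.

Let $\Lb$ be the set of functions $f:M\to[-\infty,\infty]$ such that $f(y)\le f(x)+d(x,y)$ for all $x,y$, with the topology of pointwise convergence. It is stable under suprema, infima and limits. It consists of the constants $\pm\infty$ and the set $\Lp$ of finite {\em Lipschitz} functions, which are continuous. As a closed subset of $[-\infty,\infty]^M$, it is compact. Restriction to a countable dense subset of $M$ is injective on it, so it is also metrizable.

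Fix $o\in M$ and put $\Lp_o=\{f\in\Lb:f(o)=0\}$. The map $(t,f)\mapsto t+f$ is a homeomorphism $\R\times\Lp_o\to\Lp$. Hence $\Lp/\R\cong\Lp_o$ is compact and metrizable.

For $f\in\Lb$ put
\[
P(f)=\{(t,x):t<f(x)\},\qquad F(f)=\{(t,x):t>f(x)\}.
\]
For $p=(t,x)\in V$, the function $d_p^+=t-d(\cdot,x)$ is Lipschitz and $P(d_p^+)=\{q:q\ll p\}$. The Lipschitz inequality gives $d_p^+\le f$ whenever $p\in P(f)$.

\subsection{Spacetimes and c-boundaries}

We follow \cite{FHS0}. In a strongly causal spacetime $V$, an IP is a non-empty set $P=I^-[P]$ which is not the union of two smaller such sets. {\em The IPs are exactly the sets $I^-[\gamma]$, with $\gamma$ a future-directed timelike curve} \cite{GKP}. They form the space $\hat V$. Those not of the form $I^-(p)$ are {\em terminal}, and form $\hat\partial V$. IFs, $\check V$ and $\check\partial V$ are dual.

Put $\up P=I^+[\{q:p\ll q\ \forall p\in P\}]$, and define $\dn F$ dually. We write $P\sim_SF$ if $F$ is a maximal IF in $\up P$ and $P$ is a maximal IP in $\dn F$. An IP or IF with no such partner is paired with $\emptyset$. The c-completion $\overline V$ is the set of all these pairs $(P,F)$, and $\partial V$ is the complement of $\{(I^-(p),I^+(p)):p\in V\}$. We put $(P,F)\ll(P',F')$ if $F\cap P'\ne\emptyset$. Two pairs are causally related if $P\subset P'$ and $F'\subset F$.

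An IP $P$ belongs to $\hat L(\{P_n\})$ if $P\subset\liminf P_n$ and $P$ is a maximal IP in $\limsup P_n$. The operator $\check L$ is dual. A pair $(P,F)$ belongs to $L(\{(P_n,F_n)\})$ if $P\in\hat L(\{P_n\})$ when $P\neq\emptyset$, and $F\in\check L(\{F_n\})$ when $F\ne\emptyset$. Each of these operators defines a {\em chronological} ({\em chr.}) topology, in which a set is closed if it contains the values of the operator on all its sequences.

The completion is {\em simple as a point set} if each terminal set occurs in just one pair. It is {\em simple} if, in addition, either one of $P\in\hat L(\{P_n\})$, $F\in\check L(\{F_n\})$ implies $(P,F)\in L(\{(P_n,F_n)\})$.

\section{Cauchy completion}\label{s3}

A sequence $\sigma=\{x_n\}$ is {\em forward Cauchy} if for each $\epsilon>0$ there is $N$ with $d(x_n,x_m)<\epsilon$ for $N\le n\le m$. For two such sequences put $d_Q(\sigma,\sigma')=\lim_n\lim_md(x_n,x'_m)$; the limits exist by the next lemma. The completion $M_C^+=M\cup\partial_C^+M$ is obtained by identifying $\sigma$ and $\sigma'$ when $d_Q(\sigma,\sigma')=d_Q(\sigma',\sigma)=0$. Its topology is generated by the backward balls. So it is first countable, and $z_n\to z$ means $d_Q(z_n,z)\to0$.

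\begin{lemma}\label{lyon}
If $\sigma=\{x_n\}$ is forward Cauchy, then $d_\sigma=\lim_nd(\cdot,x_n)$ exists, $-d_\sigma\in\Lp$ and $d_\sigma(x_n)\to0$. Moreover,
\[
\lim_nf(x_n)=\inf_M\,(f+d_\sigma)\qquad\text{for all }f\in\Lb .
\]
\end{lemma}
\pf We may assume $f\in\Lp$. Since $f(x_m)\le f(x_n)+\epsilon$ for $N\le n\le m$, the limit of $f(x_n)$ exists in $[-\infty,\infty)$. Taking $f=d(y,\cdot)$ shows that $d_\sigma(y)$ exists and is finite. Clearly $d_\sigma(x_n)\le\epsilon$ for $n\ge N$. In the formula, $\le$ follows from $f(x_n)\le f(y)+d(y,x_n)$, and $\ge$ follows by evaluating $f+d_\sigma$ at $x_n$. \cvd

\begin{proposition}\label{pcau}
Two forward Cauchy sequences define the same point $z\in M_C^+$ if and only if they have the same function $d_\sigma=:d_z$. We have $\inf d_z=0$ and
\begin{equation}\label{edq}
d_Q(z,w)=\sup_M\,(d_w-d_z).
\end{equation}
Thus $d_Q$ is a quasi-distance, and $M_C^+$ is $T_0$. The manifold $M$ is an open dense subspace of $M_C^+$.
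\end{proposition}
\pf Lemma \ref{lyon} with $f=-d_{\sigma'}$ gives (\ref{edq}) for sequences, and this implies everything but the last sentence. As $d_Q$ extends $d$, the manifold is a subspace. It is dense because $d_Q(x_n,z)=d_z(x_n)\to0$ for $z=[\{x_n\}]$. Given $x\in M$, choose $r>0$ such that $\{y\in M:d(y,x)\le r\}$ is compact. If $d_Q(z,x)<r$, a subsequence of $\{x_n\}$ converges to some $y\in M$. Then $d_z=d_y$, so $z\in M$. \cvd

The sequences which are both forward and backward Cauchy are the Cauchy sequences of the metric $d^s(x,y)=\frac12(d(x,y)+d(y,x))$. Let $M_C^s=M\cup\partial_C^sM$ be the completion for this metric. The function $d$ and the members of $\Lp$ are uniformly continuous for $d^s$, so they extend to $M_C^s$. On such sequences $d_Q$ is the extended $d$. Hence $M_C^s$ is a subset of both $M_C^+$ and $M_C^-$.

\begin{lemma}\label{lsym}
If $d_Q$ is a generalized distance, then $M_C^+=M_C^s$ as topological spaces.
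\end{lemma}
\pf For $z=[\{x_n\}]\in M_C^+$ we have $d_Q(x_n,z)\to0$, and so $d_Q(z,x_n)\to0$. Thus $d(x_n,x_m)\le d_Q(x_n,z)+d_Q(z,x_m)\to0$ as $n,m\to\infty$, and $z\in M_C^s$. By hypothesis, $d_Q$ and $d^s$ have the same convergent sequences. \cvd

\begin{convention}\label{cX}{\em
The letter $X$ denotes either $M$ or, when (H) holds, $M_C^s$. In both cases $X$ is locally compact, and $z_n\to z$ is equivalent to each of $d(z,z_n)\to0$ and $d(z_n,z)\to0$. So the closed balls of either kind around a point are compact when the radius is small. These properties of $X$ are self-dual.}
\end{convention}

\section{Gromov and Busemann completions}\label{s4}

\subsection{The completions as point sets}

The map $j^+:M_C^+\to\Lp/\R$, $z\mapsto[-d_z]$, is injective because $\inf d_z=0$. We use it to identify $M$ with $j^+(M)$. The {\em Gromov completion} $M_G^+=M\cup\partial_G^+M$ is the closure of $M$ in $\Lp/\R$. Its subspace $M_{CG}^+$ consists of the limits of bounded sequences of $M$, where {\em bounded} means contained in a forward ball. The {\em residual boundary} is $M_{CG}^+\setminus j^+(M_C^+)$. For $p=(\Omega,z)\in\R\times M_C^+$ we write $d_p^+=\Omega-d_z$.

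Let $C^+(M)$ be the set of piecewise smooth curves $c:[\alpha,\Omega)\to M$ with $\Omega\le\infty$ and $\Fi(\dot c)<1$; breaks may accumulate at $\Omega$. The curve $\gamma(t)=(t,c(t))$ is increasing for $\ll$, so $d^+_{\gamma(t)}$ increases to the {\em Busemann function}
\[
b_c=\lim_{t\to\Omega}\,\bigl(t-d(\cdot,c(t))\bigr).
\]
Let $B^+$ be the set of finite Busemann functions, and $\hat B=B^+\cup\{\infty\}$ the set of all of them. A finite $b_c$ with $\Omega=\infty$ is {\em properly Busemann}. The {\em Busemann completion} is $M_B^+=B^+/\R=M\cup\partial_B^+M$, which is a subset of $M_G^+$.

\begin{lemma}\label{lbus}
(i) $P(b_c)=\{q:q\ll\gamma(t)\text{ for some }t\}$ and $\sup b_c=\Omega$. Any two points of $P(b_c)$ precede a common point of $P(b_c)$.

(ii) If $p_0\ll p_1\ll\cdots$ in $V$, then $\sup_kd^+_{p_k}\in\hat B$.

(iii) The Busemann functions which are bounded above are exactly the $d_p^+$ with $p\in\R\times M_C^+$.
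\end{lemma}
\pf (i) The formula for $P(b_c)$ restates $b_c=\sup_td^+_{\gamma(t)}$. It shows that $\gamma$ lies in $P(b_c)$, and the rest follows.

(ii) Join the consecutive points by curves, as after (\ref{ell}).

(iii) If $\Omega<\infty$ and $t_n\nearrow\Omega$, then $\{c(t_n)\}$ is forward Cauchy, and its class $z$ satisfies $b_c=\Omega-d_z$. Conversely, pass to a subsequence to represent $z$ by $\{x_k\}$ with $d(x_k,x_{k+1})<2^{-k-1}$. Apply (ii) to $p_k=(\Omega-2^{-k},x_k)$. \cvd

\subsection{Maximal minorants and the chronological topology}

For $\phi\in\Lb$, let $\mx(\phi)$ be the set of maximal elements of $\{g\in\hat B:g\le\phi\}$. Thus $\mx(\phi)=\{\phi\}$ for $\phi\in\hat B$, and $\mx(-\infty)=\emptyset$. Since $\mx$ commutes with adding constants, each $\xi=[\phi]\in M_G^+$ has a well-defined set $\mx(\xi)=\{[f]:f\in\mx(\phi)\}\subset M_B^+$.

\begin{lemma}\label{lmax}
Every $\phi\in\Lp$ is the supremum of $\mx(\phi)$. In particular, $\mx(\xi)$ has at least two points if $\xi\in M_G^+\setminus M_B^+$.
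\end{lemma}
\pf Let $p_0\in P(\phi)$, and let $\{q_k\}_{k\ge0}$ be dense in $V$. Choose recursively $p_{k+1}\in P(\phi)$ with $p_k\ll p_{k+1}$ and, {\em if possible}, also $q_k\ll p_{k+1}$. The first requirement can always be met by raising $p_k$ slightly. Then $f=\sup_kd^+_{p_k}$ is a Busemann function, $f\le\phi$, and $P(f)$ contains every $p_k$.

Suppose that $f\le g\le\phi$ with $g\in B^+$ and $g\ne f$. The open set $\{(t,x):f(x)<t<g(x)\}$ contains some $q_k$. By Lemma \ref{lbus}(i), $p_k$ and $q_k$ precede a common point of $P(g)\subset P(\phi)$. So the second requirement was met at step $k$, and $q_k\in P(f)$, a contradiction. Hence $f\in\mx(\phi)$. As $p_0\in P(f)$ was an arbitrary point of $P(\phi)$, the first claim follows.

If $\phi\notin B^+$, then $\mx(\phi)$ must contain two functions. Being incomparable, they do not differ by a constant. \cvd

For a sequence in $\hat B$ put
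\begin{equation}\label{eL}
\hat L(\{f_n\})=\{f\in\mx(\limsup f_n):\ f\le\liminf f_n\}.
\end{equation}
Let $Y$ be $B^+$ or $\hat B$. A set $C\subset Y$ is {\em chr.\ closed} if $\hat L(\sigma)\cap Y\subset C$ for each sequence $\sigma$ in $C$. (For $f\in B^+$ it is immaterial whether maximality is tested in $B^+$ or in $\hat B$, as $f<f+1<\infty$.) The chr.\ topology of $M_B^+$ is the quotient of that of $B^+$.

\begin{lemma}\label{lclosed}
A set $C\subset Y$ is chr.\ closed if and only if $\mx(\phi)\cap Y\subset C$ for every $\phi$ in its closure in $\Lb$. A set $C\subset M_B^+$ is chr.\ closed if and only if $\mx(\xi)\subset C$ for every $\xi$ in its closure in $M_G^+$.
\end{lemma}
\pf If $f_n\to\phi$ pointwise, then $\hat L(\{f_n\})=\mx(\phi)$. Conversely, let $f\in\hat L(\{f_n\})$, and let $\phi\in\Lb$ be the limit of a subsequence. Then $f\le\phi\le\limsup f_n$, so $f\in\mx(\phi)$. This proves the first claim.

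The second claim is the first one for the preimage of $C$ in $B^+$. Indeed, $\mx(\pm\infty)$ does not meet $B^+$, and the closure of this preimage in $\Lp\cong\R\times\Lp_o$ is the preimage of the closure of $C$. \cvd

\subsection{Points with a compact neighborhood}

\begin{lemma}\label{lloc}
Let $p=(\Omega,z)\in\R\times X$, and let $\{f_n\}\subset\hat B$ satisfy $d_p^+\in\hat L(\{f_n\})$. Then $f_n=d^+_{p_n}$ for large $n$, where $p_n\to p$ in $\R\times X$. The dual statement holds for the same $X$.
\end{lemma}
\pf Write $f_n=b_{c_n}$ with $c_n:[\alpha_n,\Omega_n)\to M$, and consider the increasing limit
\[
a_n=\lim_{t\to\Omega_n}\bigl(t-d(z,c_n(t))\bigr)\le\Omega_n .
\]
For $x\in M$ we have $a_n\ge f_n(x)-d(z,x)$, so $\liminf a_n\ge\Omega-d(x,z)-d(z,x)$. Letting $x\to z$ gives $\liminf a_n\ge\Omega$. Fix $r>0$ such that $K=\{y\in X:d(z,y)\le r\}$ is compact.

We claim that $\limsup\Omega_n\le\Omega$. Otherwise there is $\epsilon\in(0,r)$ with $\Omega_n>\Omega+\epsilon$ for infinitely many $n$. Choose $s_n<\min\{a_n,\Omega\}$ with $s_n\to\Omega$. For each of those $n$ there is $t_n\in(\Omega+\epsilon,\Omega_n)$ with $d(z,c_n(t_n))<t_n-s_n$. So some $x_n\in M$ with $d(z,x_n)<1/n$ satisfies $(s_n,x_n)\ll(t_n,c_n(t_n))$. Let $y_n$ be the position, at time $\Omega+\epsilon$, of a curve realizing this relation. Then
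\[
d(z,y_n)<\tfrac1n+\Omega+\epsilon-s_n,\qquad f_n\ge\Omega+\epsilon-d(\cdot,y_n).
\]
A subsequence of $\{y_n\}$ therefore converges to some $y\in K$ with $d(z,y)\le\epsilon$. The function $g=\Omega+\epsilon-d(\cdot,y)$ is Busemann by Lemma \ref{lbus}(iii), and $d_p^+\le g\le\limsup f_n$. Since $\sup g>\sup d_p^+$, this contradicts the maximality of $d_p^+$.

Thus $a_n$ and $\Omega_n$ both tend to $\Omega$. As $\lim_td(z,c_n(t))=\Omega_n-a_n$, for large $n$ the curve $c_n$ ends up in $K$. Let $z_n\in K$ be an accumulation point of $c_n(t)$ as $t\to\Omega_n$. Then $f_n=\Omega_n-d(\cdot,z_n)$ and $d(z,z_n)=\Omega_n-a_n\to0$.

Only the self-dual properties of $X$ in Convention \ref{cX} have been used. \cvd

\begin{corollary}\label{cloc}
(1) If $\xi\in M_G^+$ and $\mx(\xi)$ meets $j^+(X)$, then $\xi\in j^+(X)$.

(2) $j^+$ embeds $X$ as an open subspace of $M_G^+$.
\end{corollary}
\pf (1) Write $\xi=[\phi]$, where $\phi$ is the pointwise limit of some $\{f_n\}\subset B^+$. If $d_p^+\in\mx(\phi)$ with $p\in\R\times X$, Lemma \ref{lloc} gives $f_n=d^+_{p_n}\to d_p^+$. So $\phi=d_p^+$.

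(2) The map is continuous on $X$ because $d$ is. If $j^+(z_n)\to j^+(z)$, then $t_n-d_{z_n}\to-d_z$ for suitable constants $t_n$, and Lemma \ref{lloc} gives $z_n\to z$. Finally, a dense locally compact subspace of a Hausdorff space is open. \cvd

\subsection{Proof of Theorem \ref{t1}}

{\em Point 1.} $M_G^+$ is closed in the compact metrizable space $\Lp/\R$.

\smallskip

{\em Point 2.} Since $\mx(\xi)=\{\xi\}$ on $M_B^+$, Lemma \ref{lclosed} has three consequences.
\begin{itemize}
\item[(i)] Each chr.\ closed set is closed in the topology induced by $M_G^+$.
\item[(ii)] Each subset of $M_B^+$ which is closed in $M_G^+$ is chr.\ closed.
\item[(iii)] If $\xi_n\in M_B^+$ and $\xi_n\to\xi$ in $M_G^+$, then $\{\xi_n\}$ converges chronologically to every point of $\mx(\xi)$. Indeed, a chr.\ closed set containing infinitely many terms contains $\mx(\xi)$.
\end{itemize}
By (i) the chr.\ topology is coarser, and by (ii) it is $T_1$. By (iii) and Point 1 it is sequentially compact, as $\mx(\xi)\neq\emptyset$.

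Items (i) and (ii) give (e)$\Rightarrow$(d). The implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a)$\Rightarrow$(a$'$) are trivial. If (e) fails, take $\xi\in M_G^+\setminus M_B^+$ and a sequence in $M$ tending to $\xi$. The set $\mx(\xi)$ has at least two points by Lemma \ref{lmax}, and none of them lies in $M$ by Corollary \ref{cloc}(1). So (a$'$) fails, by (iii). Example \ref{ecomb}(2) shows that this case occurs.

\smallskip

{\em Point 3.} For $d_Q$, see Proposition \ref{pcau}. The image of $j^+$ lies in $M_B^+$ by Lemma \ref{lbus}(iii). It lies in $M_{CG}^+$ because forward Cauchy sequences are bounded.

(A) By (\ref{edq}), $\sup_M|d_z-d_w|=\max\{d_Q(z,w),d_Q(w,z)\}$, which gives the equivalence. Uniform convergence implies convergence in $M_G^+$, and hence in $M_B^+$ by (i).

(B) The closure in $M_G^+$ of a bounded set is compact, and lies in $M_{CG}^+$ by definition. Next, each $\xi\in M_{CG}^+$ is represented by a function which is bounded above, since $d(o,x_n)-d(\cdot,x_n)\le\sup_kd(o,x_k)$. So the non-empty set $\mx(\xi)$ is contained in $j^+(M_C^+)$, by Lemma \ref{lbus}(iii). Under (H) we may take $X=M_C^+$. Corollary \ref{cloc} then shows that $\xi\in j^+(M_C^+)$ and that $j^+$ is an embedding.

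\smallskip

{\em Point 4.} For $M_C^+$ and $M_G^+$, see Proposition \ref{pcau} and Corollary \ref{cloc}(2). Let $U$ be open in $M$. If $\xi$ lies in the closed set $M_G^+\setminus U$, then $\mx(\xi)$ misses $U$, by Corollary \ref{cloc}(1). So $U$ is chr.\ open, by Lemma \ref{lclosed}. With (i), this makes $M$ an open dense subspace of $M_B^+$. The two boundaries are closed subsets of sequentially compact spaces. \cvd

\subsection{Examples}

\begin{example}\label{eline}{\em
(Continuity of $j^+$ does not imply (a4$'$).) Take $M=\R$ and $\Fi(v)=|v|-v\tanh x$, so that
\[
d(x,y)=|y-x|+\log\cosh x-\log\cosh y .
\]
As $y\to\pm\infty$, $d(\cdot,y)$ tends pointwise to $d_{\pm\infty}(x)=\log(1+e^{\mp2x})$. It follows that $M_C^+=[-\infty,\infty]$ with its usual topology, and that $j^+$ is continuous. However, $d_Q(n,+\infty)\to0$, whereas $d_Q(+\infty,n)=\infty$ for all $n$. The proof of \cite[Lemma 5.5]{FHS} evaluates at a boundary point a limit which is only known to hold on $M$.}
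\end{example}

\begin{example}\label{ecomb}{\em
These are flat versions of the combs in \cite[Section 4.1]{FHS}. For $I=[0,\infty)$ or $I=[0,1]$, give the Euclidean metric to
\[
M=\{(u,v)\in\R^2:u>0\}\setminus\textstyle\bigcup_{n\ge1}\{1/n\}\times I .
\]
Let $S_n=(\frac1{n+1},\frac1n)\times\operatorname{int}I$, and let $z_0$ be the class of the sequence $(1/n,-1/n)$. The lower mouth of the corridor $S_n$ lies within distance $1/n$ of $z_0$.

(1) ($M_{CG}^+$ need not be locally compact.) Let $I=[0,\infty)$. A curve from $q\notin S_n$ to $(u,v)\in S_n$ must cross the mouth, so
\[
|d(q,(u,v))-d_{z_0}(q)-v|\le2/n .
\]
Hence each neighborhood of $j^+(z_0)$ in $M_{CG}^+$ contains $S_n$ for large $n$. A compact one would also contain the closure of $S_n$ in $M_G^+$, and so the Busemann point of a vertical ray in $S_n$. But the Busemann function of this ray is unbounded above, so that point is not in $M_{CG}^+$.

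(2) ($M_B^+$ need not be Hausdorff.) Let $I=[0,1]$, and let $z_1$ be the class of $(1/n,1+1/n)$. The centers of the corridors converge in $M_G^+$ to the class of $\phi=-\min\{d_{z_0},d_{z_1}\}$. If $\phi$ were a Busemann function, then $\phi=-d_z$ for some $z\in M_C^+$, by Lemma \ref{lbus}(iii). This would give $d(z_0,z)=d(z_1,z)=0$, although $d(z_0,z_1)\ge1$. So (e) fails, and with it (b) and (c).}
\end{example}

\section{C-boundary of standard stationary spacetimes}\label{s5}

By conformal invariance we may assume that
\[
V=\R\times M,\qquad g=-dt^2+\omega\otimes dt+dt\otimes\omega+g_0,
\]
with $g_0$ a Riemannian metric and $\omega$ a 1-form on $M$. The {\em Fermat metrics} $\Fi^\pm=\sqrt{g_0+\omega^2}\pm\omega$ are the reverses of each other, and time reversal exchanges them. We apply the previous sections to $\Fi=\Fi^+$.

\subsection{Future and past c-boundaries}\label{s51}

Future-directed timelike curves can be parametrized as $(t,c(t))$. Solving the quadratic inequality shows that such a curve is timelike exactly when $\Fi^+(\dot c)<1$. So (\ref{ell}) is the chronological relation of $V$. By Lemma \ref{lbus}(i), $f\mapsto P(f)$ identifies $\hat B$ with $\hat V$, and $I^-(p)=P(d_p^+)$ for $p\in V$.

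The set $\liminf P(f_n)$ lies between $\{t<\liminf f_n\}$ and $\{t\le\liminf f_n\}$, and likewise for $\limsup$. So the operator $\hat L$ of $\hat V$ becomes (\ref{eL}).

The {\em cone} with base $T$ is $(-\infty,\infty]\times T$ with $\{\infty\}\times T$ collapsed to an apex; if $T=\emptyset$, it is the apex alone. We regard $M_B^+$ as a subset of $\Lp_o$ and put $i^+=P(\infty)=V$.

\begin{proposition}\label{pcone}
The map $(t,f)\mapsto P(t+f)$ identifies the cones with bases $M_B^+$ and $\partial_B^+M$ with $\hat V$ and $\hat\partial V$, the apex being $i^+$. If $M_B^+$ is Hausdorff, these identifications are homeomorphisms.
\end{proposition}
\pf The first claim has just been shown. If $M_B^+$ is Hausdorff, it equals $M_G^+$, so $\hat B\cup\{-\infty\}$ is closed in $\Lb$. By Lemma \ref{lclosed}, the chr.\ topology of $\hat B$ is then the pointwise one.

Let $T$ be either base, which is now a compact subset of $\Lp_o$. The map $(t,f)\mapsto t+f$ goes from the compact space $[-\infty,\infty]\times T$ to the Hausdorff space $\Lb$. So it is a quotient map onto its image. The same holds for its restriction to the saturated open set $(-\infty,\infty]\times T$. \cvd

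\subsection{The total c-boundary as a point set}

For $z=[\{x_n\}]$ in $M_C^+$ or $M_C^-$ and $p=(\Omega,z)$, put
\[
d(\cdot,z)=\lim_nd(\cdot,x_n),\quad d(z,\cdot)=\lim_nd(x_n,\cdot),\quad
d_p^+=\Omega-d(\cdot,z),\quad d_p^-=\Omega+d(z,\cdot).
\]
For $x^+=[\{x_n\}]\in M_C^+$ and $x^-\in M_C^-$, put $d(x^+,x^-)=\lim_nd(x_n,x^-)$. By Lemma \ref{lyon} and its dual, these limits exist in $[0,\infty]$ and do not depend on the representatives. The forward boundary is {\em evenly pairing} if $d(x^+,\cdot)\equiv\infty$ on $M$ for all $x^+\in\partial_C^+M\setminus\partial_C^sM$. The backward notion is dual.

For $f,h\in\Lb$ define functions in $\Lb$ by
\[
f^\up(y)=\sup_{x\in M}\,(f(x)+d(x,y)),\qquad h^\dn(x)=\inf_{y\in M}\,(h(y)-d(x,y)).
\]

\begin{lemma}\label{lconj}
We have $\up P(f)=F(f^\up)$ and $\dn F(h)=P(h^\dn)$. Moreover, $(d_p^+)^\up=d_p^-$ for $p\in\R\times M_C^+$, and $(d_p^-)^\dn=d_p^+$ for $p\in\R\times M_C^-$.
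\end{lemma}
\pf By (\ref{ell}), $(t,y)$ follows all the points of $P(f)$ if and only if $t\ge f^\up(y)$. The future of this set is $F(f^\up)$. The identity $(d_p^+)^\up(y)=d_p^-(y)$ is (\ref{edq}) with $w=y$. The other two identities are dual. \cvd

In particular, each of the inclusions $F(h)\subset\up P(f)$ and $P(f)\subset\dn F(h)$ is equivalent to
\begin{equation}\label{epair}
f(x)+d(x,y)\le h(y)\qquad\text{for all }x,y\in M .
\end{equation}

\begin{proposition}\label{ppair}
(1) If $p\in\R\times M_C^s$, then $P(d_p^+)\sim_SF(d_p^-)$, and neither set has any other partner.

(2) Let $(P(f),F(h))\in\partial V$ have non-empty components. Then $f=d_p^+$ and $h=d_{p'}^-$, where $p=(\Omega^+,x^+)$, $p'=(\Omega^-,x^-)$ and $x^\pm\in\partial_C^\pm M$. The functions $d(x^+,\cdot)$ and $d(\cdot,x^-)$ are finite, and $\Omega^--\Omega^+=d(x^+,x^-)$.
\end{proposition}
\pf (1) Both sets are indecomposable. By Lemma \ref{lconj}, the second is the common future of the first, and the first is the common past of the second.

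(2) By (\ref{epair}), $f$ is bounded above and $h$ is bounded below. So they have the stated form with $x^\pm\in M_C^\pm$, by Lemma \ref{lbus}(iii) and its dual. Neither point is in $M$, since (1) would then place the pair in $V$. The inequalities $d_p^-\le h$ and $f\le d_{p'}^+$, both equivalent to (\ref{epair}), give the finiteness. By Lemma \ref{lyon}, the latter inequality amounts to
\[
\Omega^--\Omega^+\ge\sup_M\bigl(d(\cdot,x^-)-d(\cdot,x^+)\bigr)=d(x^+,x^-).
\]
If this were strict, $h-\epsilon$ would also satisfy (\ref{epair}) for small $\epsilon>0$, against the maximality of $F(h)$. \cvd

\subsection{Causality of the c-boundary}

Time translations are isometries, so they act on $\partial V$. Their orbits are the {\em lines}; the points $i^\pm$ are fixed and count as degenerate lines. Consider the translates of a point by $k_1<k_2$, which are always causally related. The line is {\em timelike} if they are always chronologically related, and {\em horismotic} if they never are. It is {\em locally horismotic} if they are not chronologically related when $k_2-k_1$ is small.

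\begin{proposition}\label{pcaus}
The line through a pair with an empty component is horismotic. The line through a pair as in Proposition \ref{ppair}(1) is timelike. All other lines are locally horismotic.
\end{proposition}
\pf The first claim is clear. For a pair $(P(f),F(h))$ with non-empty components, put $\delta=\inf_M(h-f)\ge0$. Then
\[
F(h+k_1)\cap P(f+k_2)\ne\emptyset\iff k_2-k_1>\delta .
\]
So it suffices to show that $\delta=0$ exactly for the pairs of Proposition \ref{ppair}(1). For those pairs, $h-f=d(z,\cdot)+d(\cdot,z)$ with $z\in M_C^s$, and so $\delta=0$.

Conversely, suppose that $(h-f)(y_n)\to0$. Adding two instances of (\ref{epair}) gives
\[
d(y_n,y_m)+d(y_m,y_n)\le(h-f)(y_n)+(h-f)(y_m).
\]
So $\{y_n\}$ converges to some $z\in M_C^s$, where $f(z)=h(z)=:\Omega$. Put $p=(\Omega,z)$. By continuity, (\ref{epair}) holds with $y=z$ and with $x=z$, which gives $f\le d_p^+$ and $d_p^-\le h$. Thus $P(f)\subset P(d_p^+)\subset\dn F(h)$. Maximality yields $f=d_p^+$, and then $h=d_p^-$ by Proposition \ref{ppair}(1). \cvd

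\subsection{Topology of the c-boundary}

\begin{proposition}\label{psimple}
Under (H), $\overline V$ is simple. The natural maps $\hat V\sqcup\check V\to\overline V$ and $\hat\partial V\sqcup\check\partial V\to\partial V$ are quotient maps.
\end{proposition}
\pf Take $X=M_C^s=M_C^+$. By Proposition \ref{ppair}, the pairs with non-empty components are the $(P(d_p^+),F(d_p^-))$ with $p\in\R\times X$. So $\overline V$ is simple as a point set.

Let $(P,F)$ be such a pair, and suppose that $P\in\hat L(\{P_n\})$ for some pairs $(P_n,F_n)\in\overline V$. Then $P_n\ne\emptyset$ for large $n$, and Lemma \ref{lloc} gives $P_n=P(d^+_{p_n})$ with $p_n\to p$ in $\R\times X$. Therefore $F_n=F(d^-_{p_n})$ and $d^-_{p_n}\to d_p^-$, so $F\in\check L(\{F_n\})$. The converse follows from the dual half of Lemma \ref{lloc}. For a pair with an empty component there is nothing to check. So $\overline V$ is simple.

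Let $\Pi$ send each IP or IF to the unique pair containing it. By simplicity, $P\in\hat L(\{P_n\})$ is equivalent to $\Pi(P)\in L(\{\Pi(P_n)\})$, and dually. Every relation $(P,F)\in L(\{(P_n,F_n)\})$ has one of these two forms, after dropping finitely many terms. Hence $C\subset\overline V$ is closed if and only if $\Pi^{-1}(C)$ is, and $\Pi$ is a quotient map.

Finally, $\Pi^{-1}(\partial V)=\hat\partial V\sqcup\check\partial V$ is closed, by Lemma \ref{lloc} with $X=M$. The restriction of a quotient map to a closed saturated set is again a quotient map. \cvd

\subsection{Proof of Theorem \ref{t2}}

Items (1A) and (3A) are Proposition \ref{pcone} and its dual. Point 2 is Proposition \ref{pcaus}, and (3B) is Proposition \ref{psimple}.

For (1B), the function $b_c$ is unbounded above in cases (a) and (b), so $F=\emptyset$ by (\ref{epair}). Case (c) is given by Lemmas \ref{lbus}(iii) and \ref{lconj} and Proposition \ref{ppair}; the possible non-uniqueness of $p'$ is shown below. The lines partition $\partial V$ because they are orbits.

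Suppose that one Cauchy boundary is evenly pairing. The finiteness in Proposition \ref{ppair}(2) forces $x^+$ or $x^-$ to lie in $\partial_C^sM$. So every pair with non-empty components is as in Proposition \ref{ppair}(1), and no terminal set occurs in two pairs. Whenever this last property holds, sending each terminal set to its pair identifies $(\hat\partial V\sqcup\check\partial V)/{\sim_S}$ with $\partial V$. \cvd

\begin{example}{\em
(An IP with two partners; a variant of \cite[Examples 6.19, 6.20]{FHS}.) Let $\lambda:\R\to[-1,1]$ be smooth, even and compactly supported, with $\lambda^{-1}(1)=\{0\}$ and $\lambda^{-1}(-1)=\{\pm1\}$. On $M=\R^2$ take
\[
\omega=-\frac{\lambda(u)}{1+e^{-v}}\,dv,\qquad g_0=du^2+dv^2-\omega^2 .
\]
Horizontal segments have their Euclidean length. The upward ray on $u=0$ has finite $\Fi^+$-length and defines $z\in\partial_C^+M$. The upward rays on $u=\pm1$ have finite $\Fi^-$-length and define $w_\pm\in\partial_C^-M$.

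Both metrics are comparable with the Euclidean one on each half-plane $v\le R$, and at positive distance from the lines $u=0,\pm1$. Hence $w_+\ne w_-$. Also, along a curve of finite length with no endpoint, $v$ is unbounded above and $u$ tends to $0$ or $\pm1$. Since $\Fi^+\ge\max\{dv,0\}$ near $u=\pm1$, and $\Fi^-\ge\max\{dv,0\}$ near $u=0$, we get $\partial_C^+M=\{z\}$ and $\partial_C^-M=\{w_+,w_-\}$.

Let $f=-d_z$. The function $f^\up=\lim_nd((0,n),\cdot)$ is finite, as one can move horizontally to $u=1$ and then descend. By the dual of Lemma \ref{lmax}, $\up P(f)$ contains a maximal IF $F(h)$. The function $h$ is bounded below, so it is associated with a point of $M_C^-$. This point is not in $M$, by the dual of Lemma \ref{lloc}, because $\{(0,n)\}$ diverges. So it is $w_+$ or $w_-$.

In the same way, every element of $\mx(h^\dn)$ is associated with $z$. Lemma \ref{lmax} then gives $h^\dn=f+k$ with $k\ge0$, and the maximality of $F(h)$ forces $k=0$. Thus $P(f)\sim_SF(h)$. The isometry $u\mapsto-u$ fixes $P(f)$ and exchanges $w_\pm$, so $P(f)$ has a second partner.}
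\end{example}

\begin{thebibliography}{99}

\bibitem{AGW} M. Akian, S. Gaubert, C. Walsh, The max-plus Martin boundary, {\em Doc. Math.} 14 (2009), 195--240.

\bibitem{BCS} D. Bao, S.-S. Chern, Z. Shen, {\em An Introduction to Riemann-Finsler Geometry}, Springer, 2000.

\bibitem{BBR} M.M. Bonsangue, F. van Breugel, J.J.M.M. Rutten, Generalized metric spaces: completion, topology, and powerdomains via the Yoneda embedding, {\em Theoret. Comput. Sci.} 193 (1998), 1--51.

\bibitem{CJS} E. Caponio, M.A. Javaloyes, M. S\'anchez, On the interplay between Lorentzian causality and Finsler metrics of Randers type, {\em Rev. Mat. Iberoam.} 27 (2011), 919--952.

\bibitem{CFH} I.P. Costa e Silva, J.L. Flores, J. Herrera, Hausdorff closed limits and the causal boundary of globally hyperbolic spacetimes with timelike boundary, arXiv:1811.02670.

\bibitem{FH} J.L. Flores, S.G. Harris, Topology of the causal boundary for standard static spacetimes, {\em Class. Quantum Grav.} 24 (2007), 1211--1260; arXiv:gr-qc/0607049.

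\bibitem{FHS0} J.L. Flores, J. Herrera, M. S\'anchez, On the final definition of the causal boundary and its relation with the conformal boundary, {\em Adv. Theor. Math. Phys.} 15 (2011); arXiv:1001.3270.

\bibitem{FHS} J.L. Flores, J. Herrera, M. S\'anchez, Gromov, Cauchy and causal boundaries for Riemannian, Finslerian and Lorentzian manifolds, {\em Mem. Amer. Math. Soc.} 226 (2013), no.~1064; arXiv:1011.1154.

\bibitem{GKP} R. Geroch, E.H. Kronheimer, R. Penrose, Ideal points in space-time, {\em Proc. Roy. Soc. London A} 327 (1972), 545--567.

\bibitem{Gr} M. Gromov, Hyperbolic manifolds, groups and actions, in {\em Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, Princeton, 1981, 183--213.

\bibitem{H2} S.G. Harris, Topology of the future chronological boundary: universality for spacelike boundaries, {\em Class. Quantum Grav.} 17 (2000), 551--603.

\bibitem{H} S.G. Harris, Causal boundary for standard static spacetimes, {\em Nonlinear Anal.} 47 (2001), 2971--2981.

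\bibitem{La} F.W. Lawvere, Metric spaces, generalized logic, and closed categories, {\em Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

\bibitem{Mu} O. M\"uller, Topologies on the future causal completion, arXiv:1909.03797.

\bibitem{Wa} C. Walsh, Minimum representing measures in idempotent analysis, arXiv:math/0503716.

\bibitem{Wi} S. Willerton, Tight spans, Isbell completions and semi-tropical modules, {\em Theory Appl. Categ.} 28 (2013), 696--732.

\end{thebibliography}

\end{document}
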